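# Acyclic edge-colouring, one vertex at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esperet and Parreau proved that every graph of maximum degree $\Delta\ge2$ has an acyclic edge-colouring with $4\Delta-4$ colours. We give a three-paragraph proof of a stronger statement: with this many colours, *every* acyclic edge-colouring of $G-v$ extends to $G$. The proof treats all cycle lengths at once, and its only calculation is $2D-D^2/D=D$. A second short count shows that $3\Delta-2$ colours suffice when the girth is at least 7. The two results imply the Esperet–Parreau theorem for every girth.

## 1. Introduction

Graphs are finite and simple. An edge-colouring is *acyclic* if it is proper and no cycle is *bichromatic*, that is, uses only two colours. Let $a'(G)$ be the least number of colours in such a colouring of $G$.

Throughout, $G$ has maximum degree at most $\Delta$, where $\Delta\ge 2$, and
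$$D=\Delta-1.$$
The assumption $\Delta\ge2$ is implicit in the following theorem, which we reprove.

**Theorem EP** (Esperet and Parreau [6, Theorem 1]). *Let $\ell\ge1$ be an integer and let $k=\max(2,\ell)$. The polynomial*
$$P(x)=(2k-3)x^{2k+2}+(1-2k)x^{2k}+x^4-2x^2+1$$
*has a unique root $\tau$ in $(0,1)$. If $G$ has girth at least $2\ell+1$, then*
$$a'(G)\le\lceil(2+\gamma)(\Delta-1)\rceil,\qquad\text{where }\ \gamma=\frac{\tau^{2k}-\tau^2+1}{\tau-\tau^3}.$$

The principal case is $\ell=1$, which says that $a'(G)\le4\Delta-4$ for every graph. The coefficient $2+\gamma$ is about $3.74$ for girth 7, and tends to 3 as the girth grows.

### Known bounds

Fiamčík [8] and Alon, Sudakov and Zaks [2] conjectured that $a'(G)\le\Delta+2$. Theorem EP improved the bounds $64\Delta$ of Alon, McDiarmid and Reed [1], $16\Delta$ of Molloy and Reed [11], and $\lceil9.62D\rceil$ of Ndreca, Procacci and Scoppola [12].

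Finer analyses of randomised recolouring later gave $\lceil3.74D\rceil+1$ (Giotis, Kirousis, Psaromiligkos and Thilikos [9]) and $3.569D$ (Fialho, de Lima and Procacci [7]). A 2026 preprint of Kirousis, Livieratos and Singh [10] gives $\lceil3.142D\rceil+1$.

Bernshteyn [3] proved the bound $3\Delta+o(\Delta)$ for graphs excluding a fixed bipartite subgraph. Cai, Perarnau, Reed and Watts [5] proved $(1+\varepsilon)\Delta+O(1)$ when the girth is large in terms of $\varepsilon$.

### The simplest previous proof

The original proof uses entropy compression and the asymptotic enumeration of Dyck words. Bernshteyn [4, §3.5] gave a much shorter proof of $4\Delta-4$ from his Local Cut Lemma. That proof can be made self-contained with the counting method of Rosenfeld [13], as developed by Wanless and Wood [14]. This counting version is the simplest previous proof I know, and I take it as the benchmark.

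It shows by induction that adding an edge multiplies the number of acyclic colourings by at least $\beta$. It has four ingredients.

1. A separate lemma, from [6], shows that bichromatic 4-cycles can be avoided at no extra cost. Without it the argument gives only about $4.6\Delta$.
2. The longer cycles through the new edge are counted, length by length.
3. All but two edges of a bichromatic cycle are erased, and the induction hypothesis is applied repeatedly along the cycle.
4. A series is summed, and $\beta$ is tuned so that $2D-\sum_{j\ge2}D^{2j}/\beta^{2j-1}\ge\beta$. This forces $\beta=\frac{1+\sqrt5}{2}D$.

### What is new

**Theorem 1.** *Fix a palette of $4\Delta-4$ colours. For every vertex $v$ of $G$, every acyclic edge-colouring of $G-v$ extends to an acyclic edge-colouring of $G$. In particular, $a'(G)\le4\Delta-4$.*

The proof keeps Rosenfeld's induction and needs none of the four ingredients. The new idea is to freeze the colouring of $G-v$ and count only colourings of the edges at $v$. A bichromatic cycle through $v$ is then determined by its first two frozen edges, however long it is. So each edge at $v$ faces at most $D^2$ obstructions, and each obstruction involves just one other unfrozen edge. The resulting inequality has the same form as the one Wanless and Wood [14] use for independent transversals.

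For the cases of larger girth, one parameter-free bound replaces the whole family in Theorem EP.

**Theorem 2.** *If $G$ has girth at least 7, then $a'(G)\le3\Delta-2$.*

The proof of Theorem 2 is closer to earlier work. It erases all but two edges of a cycle, as in [6], and uses the girth to count paths, as in [3]. The additional observation is that each erased edge frees a colour for the next one. All cycles together then cost at most one colour, and nothing has to be optimised.

To my knowledge, the extension statement in Theorem 1 and the explicit bound in Theorem 2 are new. I do not improve the best bound for general graphs. No outside result is used in the proofs.

We write $F+e$ for $F\cup\{e\}$ and $F-f$ for $F\setminus\{f\}$. In a proper colouring, the colours on a bichromatic cycle alternate, so the cycle has length at least 4.

## 2. Proof of Theorem 1

Fix an acyclic colouring $\varphi$ of $G-v$ from a palette of $4D$ colours. For a set $F$ of edges at $v$, call a colouring of $F$ *good* if together with $\varphi$ it is acyclic. Let $N(F)$ be the number of good colourings of $F$. Since $N(\emptyset)=1$, it suffices to prove that
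$$N(F+e)\ \ge\ D\,N(F)\qquad\text{for every edge } e=vu\notin F.\tag{1}$$
We use induction on $|F|$.

The edge $e$ meets at most $2D$ other edges, so each good colouring of $F$ extends to $e$ in at least $2D$ ways that keep the whole colouring proper. Call such an extension *bad* if it creates a bichromatic cycle. This cycle contains $e$, so it has the form
$$v,u,x,y,\dots,w,v\qquad(\text{possibly } y=w),$$
with $vw\in F$. In particular, no extension is bad if $F=\emptyset$. Since $x\ne v$ and $y\ne u$, there are at most $D^2$ possibilities for the path $uxy$.

Fix a path $uxy$ that occurs, and put $a=\varphi(ux)$ and $b=\varphi(xy)$. The cycle contains the only $a$-edge and the only $b$-edge at each of its vertices. Hence $u,x,y,\dots,w$ is the maximal path in $G-v$ that starts at $u$ and alternates between $a$ and $b$. As $\varphi$ is fixed, *the edge $f=vw$ is determined by $uxy$*. All bad extensions with this path $uxy$ give colour $b$ to $e$ and colour $a$ to $f$. They therefore restrict to distinct good colourings of $F-f$, and by induction there are at most $N(F-f)\le N(F)/D$ of them. Thus
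$$N(F+e)\ \ge\ 2D\,N(F)-D^2\cdot\frac{N(F)}{D}\ =\ D\,N(F).$$
This proves (1), so $\varphi$ extends to $G$. Adding the vertices one at a time gives $a'(G)\le 4D$. ∎

## 3. Proof of Theorem 2

Use $3D+1$ colours. This time nothing is frozen: for $F\subseteq E(G)$, let $N(F)$ be the number of acyclic colourings of $F$. For an edge $e\notin F$, let $d_F(e)\le2D$ be the number of edges of $F$ that meet $e$. We prove by induction on $|F|$ that
$$N(F+e)\ \ge\ \bigl(3D-d_F(e)\bigr)N(F).\tag{2}$$
Since $N(\emptyset)=1$ and the factor is at least $D\ge1$, this gives $N(E(G))>0$.

Let $e=uv$. Each acyclic colouring of $F$ has at least $3D+1-d_F(e)$ proper extensions to $e$. Call such an extension *bad* if it creates a bichromatic cycle. It suffices to show that there are at most $N(F)$ bad extensions in total.

The cycle in a bad extension consists of $e$ and a path in $F$ from $u$ to $v$, with $j+3$ edges for some $j\ge0$. For each $j$ there are at most $D^j$ such paths. Indeed, each of the first $j$ edges can be chosen in at most $D$ ways. The last three are then determined, because two different three-edge paths with the same ends would together contain a cycle of length at most 6.

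Fix such a path, with edges $e_1,\dots,e_{j+3}$ in order from $u$. Put $e_0=e$ and $F_i=F\setminus\{e_1,\dots,e_i\}$, so that $F_0=F$. For $1\le i\le j+1$, the edge $e_i$ meets $e_{i-1}$, which is not in $F_i$. Hence $d_{F_i}(e_i)\le2D-1$, and induction gives $N(F_{i-1})\ge(D+1)N(F_i)$. It follows that
$$N(F_{j+1})\le \frac{N(F)}{(D+1)^{j+1}}.$$

The set $F_{j+1}$ still contains two consecutive edges of the cycle $e_0,e_1,\dots,e_{j+3}$. So an extension in which this cycle is bichromatic is determined by its restriction to $F_{j+1}$, and that restriction is acyclic. Summing over the paths, the number of bad extensions is at most
$$\sum_{j\ge0}\frac{D^j}{(D+1)^{j+1}}\,N(F)=N(F).$$
This proves (2). ∎

## 4. Theorem EP follows

It remains only to compare constants. The root $\tau$ exists and is unique because, on $(0,1)$,
$$\frac{P(x)}{(1-x^2)^2}=1-\sum_{j\ge k}(2j-1)x^{2j},$$
and the right side decreases continuously and strictly from $1$ to $-\infty$.

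If $\ell\le2$, then $k=2$ and
$$\gamma=\frac{1-\tau^2}{\tau}+\frac{\tau}{1-\tau^2}\ge2.$$
Theorem 1 gives $a'(G)\le4D\le\lceil(2+\gamma)D\rceil$.

If $\ell\ge3$, then $G$ has girth at least 7 and
$$\gamma=\frac1\tau+\frac{\tau^{2k-1}}{1-\tau^2}>1.$$
Theorem 2 gives $a'(G)\le3D+1\le\lceil(2+\gamma)D\rceil$. ∎

## 5. Remarks

**Lists and the number of colourings.** Both proofs use only the number of colours available at each edge. They therefore hold verbatim when each edge has its own list of $4\Delta-4$ colours, or $3\Delta-2$ colours for girth at least 7. In both cases they give at least $(\Delta-1)^{|E(G)|}$ acyclic colourings.

**No recolouring is needed.** By Theorem 1, every acyclic $(4\Delta-4)$-edge-colouring of an induced subgraph of $G$ extends to $G$. The bound also holds online, when $\Delta$ is known in advance. The vertices may arrive in any order, with the edges from each new vertex to earlier vertices coloured immediately and permanently.

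## References

1. N. Alon, C. McDiarmid and B. Reed, Acyclic coloring of graphs, *Random Structures Algorithms* 2 (1991), 277–288.
2. N. Alon, B. Sudakov and A. Zaks, Acyclic edge colorings of graphs, *J. Graph Theory* 37 (2001), 157–167.
3. A. Bernshteyn, New bounds for the acyclic chromatic index, *Discrete Math.* 339 (2016); arXiv:1412.6237.
4. A. Bernshteyn, The Local Cut Lemma, *European J. Combin.* 63 (2017); arXiv:1601.05481. See also The Local Action Lemma, arXiv:1410.1591, §4.5.
5. X. S. Cai, G. Perarnau, B. Reed and A. B. Watts, Acyclic edge colourings of graphs with large girth, *Random Structures Algorithms* 50 (2017), 511–533.
6. L. Esperet and A. Parreau, Acyclic edge-coloring using entropy compression, *European J. Combin.* 34 (2013), 1019–1027; arXiv:1206.1535.
7. P. M. S. Fialho, B. N. B. de Lima and A. Procacci, A new bound on the acyclic edge chromatic number, *Discrete Math.* 343 (2020), 112037.
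8. J. Fiamčík, The acyclic chromatic class of a graph (in Russian), *Math. Slovaca* 28 (1978), 139–145.
9. I. Giotis, L. Kirousis, K. I. Psaromiligkos and D. M. Thilikos, Acyclic edge coloring through the Lovász Local Lemma, *Theoret. Comput. Sci.* 665 (2017), 40–50; corrected version at arXiv:1407.5374.
10. L. Kirousis, J. Livieratos and A. Singh, An improvement on the bound for the acyclic chromatic index, arXiv:2602.14859 (2026).
11. M. Molloy and B. Reed, Further algorithmic aspects of the Local Lemma, *Proc. 30th ACM Symposium on Theory of Computing* (1998), 524–529.
12. S. Ndreca, A. Procacci and B. Scoppola, Improved bounds on coloring of graphs, *European J. Combin.* 33 (2012); arXiv:1005.1875.
13. M. Rosenfeld, Another approach to non-repetitive colorings of graphs of bounded degree, *Electron. J. Combin.* 27(3) (2020), P3.43.
14. I. M. Wanless and D. R. Wood, A general framework for hypergraph coloring, *SIAM J. Discrete Math.* 36 (2022); arXiv:2008.00775.
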